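\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=black]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{corollary}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{rmk}{Remark}[section]
\numberwithin{equation}{section}
\allowdisplaybreaks

\DeclareMathOperator{\E}{E}
\DeclareMathOperator{\Var}{Var}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\boldsymbol 1}
\newcommand{\ol}[1]{\overline{#1}}
\newcommand{\sx}{\mathsf x}
\newcommand{\sC}{\mathsf C}
\newcommand{\cW}{\mathcal W}

\title{A short proof of the asymptotic expansion of bootstrap coverage in high dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

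\begin{document}
\maketitle

\begin{abstract}
Koike obtained an asymptotic expansion for the coverage probability of the wild bootstrap for the maximum of a high-dimensional sum whose summands have Stein kernels. We give a short, self-contained proof under the same assumptions. It rests on a Gaussian interpolation with a correction term, which has to be differentiated only once, and on a comparison between the derivatives of a Gaussian orthant probability and the density of the Gaussian maximum. No general smoothing inequality, isoperimetric inequality or Cornish--Fisher theorem is needed. The proof also removes from the remainder a factor that involves the variance of the Gaussian maximum and can be of order $\log^{3/2}d$, where $d$ is the dimension.
\end{abstract}

\section{Introduction}

Consider independent centered random vectors $X_1,\dots,X_n$ in $\R^d$, where $d$ may be far larger than $n$, and put
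\[
S_n:=\frac1{\sqrt n}\sum_{i=1}^nX_i,\qquad T_n:=\max_{1\le j\le d}S_{n,j}.
\]
Let $w_1,\dots,w_n$ be i.i.d.\ weights with mean $0$ and variance $1$, independent of the data. The wild bootstrap estimates the $p$-quantile of $T_n$ by the conditional $p$-quantile $\hat c_p$, given the data, of
\[
T_n^*:=\max_{1\le j\le d}\frac1{\sqrt n}\sum_{i=1}^nw_i(X_{ij}-\bar X_j),\qquad \bar X:=\frac1n\sum_{i=1}^nX_i.
\]
We are concerned with the difference between $P(T_n\ge\hat c_{1-\alpha})$ and the nominal level $\alpha$.

Chernozhukov, Chetverikov and Kato \cite{CCK13} showed that this difference tends to zero even when $\log d$ grows like a small power of $n$. The underlying approximations were sharpened in \cite{DeZh20,CCKK22} and, for non-degenerate covariance matrices, in \cite{FaKo21,CCK23,AL26}, among other works. These are first-order bounds. Koike \cite[Theorem 2.3]{Ko} identified the term of order $n^{-1/2}$, with a remainder of order
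\begin{equation}\label{eq:old}
\frac{\varsigma_d^3}{\sigma_*^3}\,\frac{\log^3(dn)}{n}\log n,\qquad \varsigma_d:=\sqrt{\Var\Big[\max_jZ_j\Big]\log d}.
\end{equation}
Here $Z\sim N(0,\Sigma)$, $\Sigma$ is the covariance matrix of $S_n$, and $\sigma_*^2$ is its smallest eigenvalue. His formula explains why weights with $\E[w_1^3]=1$ can be second-order accurate in high dimensions although $T_n$ is not studentized. Song and Feng \cite{SoFe26} adapted his argument to the $k$th largest coordinate, with a remainder of order $\log^{12}(dn)/n$. Das \cite{Da26} obtained coverage bounds for self-normalized sums, using Cram\'er-type conditions for the higher-order results.

The proof in \cite{Ko}, which builds on the univariate work of Fang and Liu \cite{FaLi22}, is long. A threefold iteration of Stein's identity produces a decomposition into nine multiple integrals. The smoothing is removed by a smoothing inequality and a new anti-concentration inequality for Edgeworth terms. The resulting expansions are then inverted by two Cornish--Fisher theorems, which rely on an isoperimetric-type inequality for Gaussian maxima.

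In this paper we give a shorter proof, which also shows that the factor $\varsigma_d^3/\sigma_*^3$ in \eqref{eq:old} can be dropped. There are two main simplifications.

The first concerns Edgeworth expansion. We add to the usual Gaussian interpolation a correction that cancels the leading part of its derivative. One differentiation then leaves three error terms, and all three obey the same bound (Proposition \ref{prop:main}). This single statement covers the statistic with its random threshold, the bootstrap with bounded weights and the Gaussian bootstrap. Correcting a test function in this way is a familiar device in diffusion approximation, where it is called the perturbed test function method \cite{Ku84}.

The second concerns the passage to quantiles. At central quantiles, every derivative of the Gaussian orthant probability is bounded by the density of the Gaussian maximum (Lemma \ref{lem:gauss}). The density in the denominator of the quantile correction therefore cancels, and $\hat c_{1-\alpha}$ can be bracketed directly. The lemma combines log-concavity with a one-sided variant of a boundary-layer estimate of Aronow and Lopatto \cite[Lemma 3.1]{AL26}.

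We keep two ideas from \cite{Ko}. As in the classical theory \cite{Ha92}, the random part of $\hat c_{1-\alpha}$ is absorbed into the sum as a quadratic perturbation. Stein's identity is then applied to one perturbed summand at a time (cf.\ \cite[Lemmas 5.4 and B.1]{Ko}). No result of \cite{Ko} is used, and the only non-elementary external fact we need is Pr\'ekopa's theorem on log-concave functions. We do not revisit the expansions over general rectangles or the double bootstrap, which are also treated in \cite{Ko}.

Section \ref{sec:main} states the result. Section \ref{sec:edge} derives the two Edgeworth expansions on which it rests, and Section \ref{sec:proof} completes the proof. Two auxiliary lemmas are proved in the appendix.

\paragraph{Notation}
We assume $d,n\ge3$. We write $\one=(1,\dots,1)^\top\in\R^d$, $x^\vee=\max_jx_j$, $A(t)=(-\infty,t]^d$ and $\ol{X^3}=n^{-1}\sum_iX_i^{\otimes3}$. For arrays, $\otimes$ is the tensor product, $\langle\cdot,\cdot\rangle$ is the entrywise inner product, and $\|\cdot\|_1$ and $\|\cdot\|_\infty$ are the entrywise $\ell^1$ and $\ell^\infty$ norms. The array of $r$th partial derivatives of $h$ is $\nabla^rh$, and $C_b^m$ is the class of $C^m$ functions that are bounded together with their derivatives. For a random variable $\xi$, $\|\xi\|_{L^k}=(\E|\xi|^k)^{1/k}$ and $\|\xi\|_{\psi_a}=\inf\{t>0:\E\exp((|\xi|/t)^a)\le2\}$. The symbols $P^*$ and $\E^*$ refer to conditioning on the data. The standard normal density and distribution function are $\phi$ and $\Phi$.

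\section{Main result}\label{sec:main}

The matrix $\Sigma$ is assumed invertible, and $Z\sim N(0,\Sigma)$ is independent of everything else. Let $\phi_\Sigma$ be the density of $Z$. Let $F$, $f_\Sigma=F'$ and $c_p^G$ be the distribution function, density and $p$-quantile of $Z^\vee$. Also, $\hat c_p=\inf\{t:P^*(T_n^*\le t)\ge p\}$ and $\gamma:=\E[w_1^3]$.

\begin{definition}[Stein kernel, as in \cite{LNP15,Ko}]
A measurable matrix-valued function $\tau$ is a \emph{Stein kernel} for a centered random vector $\xi$ if $\tau(\xi)$ is integrable and $\E[\xi\cdot\nabla h(\xi)]=\E\langle\tau(\xi),\nabla^2h(\xi)\rangle$ for all $h\in C_b^2$.
\end{definition}

We work under the assumptions of \cite[Theorem 2.3]{Ko}.
\begin{itemize}
\item[(A)] Each $X_i$ has a Stein kernel $\tau_i^X$. For some $b,\lambda>0$ with $b/\sigma_*\le\lambda$, we have $\|X_{ij}\|_{\psi_1}\le b$ and $\|\tau^X_{i,jk}(X_i)\|_{\psi_{1/2}}\le b^2$ for all $i,j,k$.
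\item[(B)] Either $w_1$ has a Stein kernel $\tau^*$ with $|w_1|\le b_w$ and $|\tau^*(w_1)|\le b_w^2$ for some $b_w\ge1$, or $w_1\sim N(0,1)$. In the latter case we take $b_w=1$ and $\tau^*\equiv1$.
\end{itemize}
The expansion involves the quantities
\begin{gather*}
Q_n(t):=-\frac1{6\sqrt n}\Big\langle\E[\ol{X^3}],\int_{A(t)}\nabla^3\phi_\Sigma(z)\,dz\Big\rangle,\\
\Psi_\alpha:=\int_{A(c^G_{1-\alpha})}\nabla^2\phi_\Sigma(z)\,dz,\qquad
R_n(\alpha):=\frac{\langle\ol{X^3}\otimes\one,\Psi_\alpha^{\otimes2}\rangle}{2\sqrt n\,f_\Sigma(c^G_{1-\alpha})}.
\end{gather*}

\begin{theorem}[Expansion of the coverage probability]\label{thm:main}
Assume {\rm(A)} and {\rm(B)}, and let $\eps\in(0,1/2)$. Put $r_n:=n^{-1}\log^3(dn)\log n$. There are constants $c,C>0$, depending only on $\lambda,\eps$ and $b_w$, such that $r_n\le c$ implies
\[
\sup_{\eps<\alpha<1-\eps}\Big|P(T_n\ge\hat c_{1-\alpha})-\Big(\alpha-(1-\gamma)Q_n(c^G_{1-\alpha})-\E[R_n(\alpha)]\Big)\Big|\le Cr_n.
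\]
\end{theorem}

\begin{corollary}[Theorem 2.3 of \cite{Ko}]\label{cor:koike}
Theorem \ref{thm:main} remains true if $r_n$ is replaced by $(\varsigma_d/\sigma_*)^3r_n$ in both the hypothesis and the conclusion.
\end{corollary}

\begin{rmk}[Size of the improvement]
If $\Sigma=\rho\one\one^\top+(1-\rho)I_d$ with $\rho\in(0,1)$ fixed, then $\rho\le\Var[Z^\vee]\le1$. In this case Theorem \ref{thm:main} improves \eqref{eq:old} by a factor of order $\log^{3/2}d$.
\end{rmk}

\begin{rmk}[Proof strategy]
The bootstrap expansion (Proposition \ref{prop:boot}) shows that, up to a negligible error, $\hat c_{1-\alpha}$ is a constant minus a linear functional $U$ of the centered sample second moments. It remains to expand the distribution function of $T_n+U$ (Proposition \ref{prop:data}). Both expansions are instances of Proposition \ref{prop:main}.
\end{rmk}

\section{Edgeworth expansions for maxima}\label{sec:edge}

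From now on (A) and (B) are in force. The constants implied by $\lesssim$ and $O(\cdot)$ depend only on $\lambda,\eps$ and $b_w$.

\subsection{Conventions and auxiliary lemmas}

The statements of Section \ref{sec:main} do not change when all the $X_i$ are multiplied by the same positive number. We may therefore choose units in which
\[
\sigma_*^2=\log d .
\]
Then $\Sigma_{jj}\lesssim b^2\lesssim\log d$, and hence $\E\|Z\|_\infty\lesssim\log d$. Let $L$ be the smallest even integer with $L\ge\log(dn)$, and set
\[
\theta:=\sqrt{L/n},\qquad\delta:=L\theta,\qquad\Delta:=\delta^2\log n .
\]
We have $r_n\le\Delta\le8r_n$, so we may assume $\Delta\le1$. In particular, $\delta\le1$ and $L\le n$.

Let $x_i:=X_i/\sqrt n$, and let $\tau_i$ be the symmetric part of $\tau_i^X(X_i)/n$. By (A), for all $k\ge1$,
\begin{equation}\label{eq:mom}
\|x_{ij}\|_{L^k}\lesssim k\theta,\qquad\|\tau_{i,jl}\|_{L^k}\lesssim(k\theta)^2,
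\end{equation}
and
\begin{equation}\label{eq:stein}
\E[x_i\cdot\nabla H(x_i)]=\E\langle\tau_i,\nabla^2H(x_i)\rangle .
\end{equation}
All moments are finite. By a smooth cutoff and dominated convergence, \eqref{eq:stein} therefore holds for every $C^2$ function $H$ whose derivatives up to order two grow at most polynomially. The same applies to the Stein identity for $w_1$.

An \emph{operator} of order at most $m$ is an expression $B=\sum_{r=0}^m\langle B_r,\nabla^r\rangle$ with symmetric arrays $B_r$. The arrays may be random, but they do not depend on the variable of differentiation, so operators commute. Put $\|B\|:=\sum_r\|B_r\|_\infty$. Symmetrizing an array averages its entries, so entrywise bounds may be checked before symmetrization. In particular,
\[
\|BB'\|\le\|B\|\,\|B'\|,\qquad|Bh(y)|\le\|B\|\max_{r\le m}\|\nabla^rh(y)\|_1 .
\]
For operators, $O(\cdot)$ refers to this norm. We abbreviate
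\[
\partial:=\one\cdot\nabla,\qquad\sx_i:=x_i\cdot\nabla,\qquad\sC_k:=\sum_{i=1}^n\E[\sx_i^k].
\]
Thus $\sC_1=0$ and $\sC_2=\langle\Sigma,\nabla^2\rangle$.

For $t\in\R$, $v>0$ and $y\in\R^d$, define
\[
G_{t,v}(y):=P\big(y+\sqrt vZ\in A(t)\big),\qquad G_t:=G_{t,1},\qquad B[t]:=BG_t(0).
\]
Since $G_t(y)=\int_{A(t)}\phi_\Sigma(z-y)\,dz$ and $G_{t+u}(y)=G_t(y-u\one)$, we have
\begin{equation}\label{eq:dict}
1[t]=F(t),\quad\tfrac16\sC_3[t]=Q_n(t),\quad\nabla^2G_{c^G_{1-\alpha}}(0)=\Psi_\alpha,\quad\frac d{dt}B[t]=-(B\partial)[t].
\end{equation}
Let $I$ be the interval $\{t:\eps/2\le F(t)\le1-\eps/2\}$.

\begin{lemma}[Gaussian derivatives]\label{lem:gauss}
Let $1\le r\le6$.
\begin{itemize}
\item[\rm(a)] There is a universal constant $C$ such that $\|\nabla^rG_{t,v}(y)\|_1\le Cv^{-r/2}$ for all $t,v,y$.
\item[\rm(b)] If $t\in I$, then $F'(t)>0$ and $\|\nabla^rG_t(0)\|_1\lesssim F'(t)$.
\end{itemize}
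\end{lemma}

\begin{proof}
See Appendix \ref{app:gauss}.
\end{proof}

Let $B$ have order at most $4$. Lemma \ref{lem:gauss} and the last identity in \eqref{eq:dict} give
\begin{align}
|B[t]|+\Big|\frac d{dt}B[t]\Big|&\lesssim\|B\|&&(t\in\R),\label{eq:global}\\
|B[t]-B[t']|&\lesssim\|B\|\,|F(t)-F(t')|&&(t,t'\in I).\label{eq:local}
\end{align}
Both bounds apply to $F'(t)=-\partial[t]$.

Moment estimates will be reduced to counting powers of $\theta$. We say that a random operator has \emph{weight $m$} if, for every fixed $a\ge1$, each entry $\beta$ of its arrays satisfies
\[
\|\beta\|_{L^k}\le C_a(k\theta)^m\qquad(1\le k\le aL),
\]
where $C_a$ depends only on $a,\lambda,\eps,b_w$. Write $\cW_m$ for this class. It is stable under sums of boundedly many terms and under taking expectations. Moreover,
\[
\sx_i\in\cW_1,\qquad\cW_m\cW_{m'}\subset\cW_{m+m'},\qquad\cW_{m+1}\subset\cW_m .
\]
These follow respectively from \eqref{eq:mom}, the Schwarz inequality and $k\theta\le a\delta\le a$.

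\begin{lemma}[Sums of operators]\label{lem:sum}
Let $m\in\{1,2,3,4\}$, and let $B_1,\dots,B_n\in\cW_m$ be independent and of order at most $4$. Then
\[
\Big\|\sum_i\E B_i\Big\|\lesssim\begin{cases}L,&m=2,\\ \delta^{m-2},&m\ge3,\end{cases}
\qquad
\Big(\E\Big\|\sum_i(B_i-\E B_i)\Big\|^L\Big)^{1/L}\lesssim\begin{cases}L,&m=1,\\ \delta^{m-1},&m\ge2.\end{cases}
\]
\end{lemma}

\begin{proof}
See Appendix \ref{app:sum}.
\end{proof}

\subsection{A general error bound via corrected interpolation}

Let $(\xi_i,\Gamma_i)$, $i=1,\dots,n$, be independent pairs of the following kind. For $s\in[0,1]$, $\xi_i(s)$ is a random vector in $\R^d$ with $\xi_i(0)=0$, and $\Gamma_i(s)$ is a random operator of order at most $2$. Both are polynomials in $s$ whose coefficients have finite moments of all orders. Define
\begin{gather*}
D_i(s):=\xi_i'(s)\cdot\nabla,\qquad W_s:=\sum_i\xi_i(s),\qquad\bar\Gamma(s):=\sum_i\Gamma_i(s)-s\sC_2,\\
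M(r,s):=\sum_i\big(\Gamma_i(r)-\E\Gamma_i(r)\big)\big(D_i(s)-\Gamma_i(s)\big).
\end{gather*}

\begin{proposition}[Corrected interpolation]\label{prop:main}
Suppose that, for all $i$, all $r,s\in[0,1]$ and all $h\in C_b^\infty$,
\begin{gather}
\E\big[(D_i(s)-\Gamma_i(s))h(\xi_i(s))\big]=0,\label{eq:S}\\
\E\|\bar\Gamma(s)\|^2\lesssim\delta^2,\qquad\|\E M(r,s)\|\lesssim\delta,\qquad\E\|M(r,s)-\E M(r,s)\|\lesssim\delta^2.\label{eq:H}
\end{gather}
Then $\sup_t|P(W_1^\vee\le t)-F(t)-K[t]|\lesssim\Delta$, where
\[
K:=\int_0^1\E\bar\Gamma(s)\,ds+\int_0^1\!\int_s^1\E M(r,s)\,dr\,ds .
\]
\end{proposition}

\begin{proof}
Fix $t$, and put $\eta:=n^{-3}$, $v(s):=1-s^2+\eta^2$ and $g_s:=G_{t,v(s)}$. The usual interpolation is $\E[g_s(W_s)]$. We use instead
\[
\psi(s):=\E[B(s)g_s(W_s)],\qquad B(s):=1+V(s)+J(s),
\]
with the corrections
\[
V(s):=\int_s^1\bar\Gamma(r)\,dr,\qquad J(s):=\int_s^1\!\int_u^1\E M(r,u)\,dr\,du .
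\]
The derivatives of $g_s$ are bounded uniformly in $s$, so we may differentiate under the expectation. By the heat equation, $\frac d{ds}g_s=-s\sC_2g_s$. Hence
\begin{equation}\label{eq:psi1}
\psi'(s)=\E\Big[\Big\{B'(s)+B(s)\bar\Gamma(s)+\sum_iB(s)\big(D_i(s)-\Gamma_i(s)\big)\Big\}g_s(W_s)\Big].
\end{equation}
For each $i$, we can write $B(s)=B^{(i)}(s)+\int_s^1(\Gamma_i(r)-\E\Gamma_i(r))\,dr$, where $B^{(i)}(s)$ depends only on the pairs other than the $i$th. Condition on those pairs and apply \eqref{eq:S} to $h=B^{(i)}(s)g_s(\cdot+\sum_{j\ne i}\xi_j(s))$. This shows that $B^{(i)}(s)$ contributes nothing to the $i$th term of the sum in \eqref{eq:psi1}. The sum may therefore be replaced by $\int_s^1M(r,s)\,dr$. Since $B'(s)=-\bar\Gamma(s)-\int_s^1\E M(r,s)\,dr$, we obtain
\begin{equation}\label{eq:psi2}
\psi'(s)=\E\Big[\Big\{V(s)\bar\Gamma(s)+J(s)\bar\Gamma(s)+\int_s^1\big(M(r,s)-\E M(r,s)\big)dr\Big\}g_s(W_s)\Big].
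\end{equation}
The three operators in braces have orders at most $4$, $6$ and $4$. By \eqref{eq:H} and the Schwarz inequality, their expected norms are $O((1-s)\delta^2)$, $O((1-s)^2\delta^2)$ and $O((1-s)\delta^2)$. As $1-s+\eta^2\le v(s)\le2$, Lemma \ref{lem:gauss}(a) bounds each contribution by $O(\delta^2/v(s))$. Consequently,
\[
|\psi(1)-\psi(0)|\lesssim\delta^2\int_0^1\frac{ds}{1-s+\eta^2}\lesssim\Delta .
\]

It remains to examine the endpoints. We have
\[
\psi(1)=P\big((W_1+\eta Z)^\vee\le t\big),\qquad\psi(0)=(1+K)g_0(0)=\E[(1+K)G_t(\eta Z)].
\]
Note that $\|K\|\lesssim\delta$ and $\eta\E\|Z\|_\infty\lesssim n^{-2}$. Thus Lemma \ref{lem:gauss}(a) gives $\psi(0)=F(t)+K[t]+O(n^{-2})$, and the assertion holds with $W_1+\eta Z$ in place of $W_1$. By Markov's inequality, the maxima of these two vectors differ by at most $1/n$ outside an event of probability $O(1/n)$. By \eqref{eq:global}, $F(t)+K[t]$ has a bounded derivative. Applying the expansion for $W_1+\eta Z$ at $t\pm1/n$ completes the proof.
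\end{proof}

\subsection{Expansion for the perturbed statistic}

\begin{proposition}\label{prop:data}
Let $N$ be a non-random symmetric $d\times d$ matrix with $\|N\|_1\lesssim1$. Put $q_i:=x_i^\top Nx_i$ and $U:=\sum_i(q_i-\E q_i)$. Then
\[
\sup_t\big|P(T_n+U\le t)-F(t)-K_N[t]\big|\lesssim\Delta,\qquad K_N:=\tfrac16\sC_3+\sum_i\E[q_i\sx_i]\,\partial,
\]
and $\|K_N\|\lesssim\delta$.
\end{proposition}

\begin{proof}
We apply Proposition \ref{prop:main} with $\xi_i(s):=sx_i+s^2(q_i-\E q_i)\one$. Then $W_1^\vee=T_n+U$ and $D_i(s)=\sx_i+2s(q_i-\E q_i)\partial$. Let $\Gamma_i(s):=s\Gamma_{i,2}+s^2\Gamma_{i,3}+s^3\Gamma_{i,4}$, where
\begin{gather*}
\Gamma_{i,2}:=\langle\tau_i,\nabla^2\rangle+2\big(\langle\tau_i,N\rangle-\E q_i\big)\partial,\\
\Gamma_{i,3}:=4\big((\tau_iNx_i)\cdot\nabla\big)\partial,\qquad
\Gamma_{i,4}:=4(x_i^\top N\tau_iNx_i)\partial^2 .
\end{gather*}
For $H(x):=h(sx+s^2(x^\top Nx-\E q_i)\one)$, the chain rule gives
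\[
x_i\cdot\nabla H(x_i)-\langle\tau_i,\nabla^2H(x_i)\rangle=s\big(D_i(s)-\Gamma_i(s)\big)h(\xi_i(s)).
\]
So \eqref{eq:S} follows from \eqref{eq:stein} if $s>0$, and from $\E x_i=0$ if $s=0$.

Next apply \eqref{eq:stein} to the polynomials $(z\cdot x)^2$, $(z\cdot x)^3$ and $(x^\top Nx)(z\cdot x)$, where $z\in\R^d$ is arbitrary, and substitute $\nabla$ for $z$. This yields
\[
\E\tau_i=\E[x_i^{\otimes2}],\qquad\E[\langle\tau_i,\nabla^2\rangle\sx_i]=\tfrac12\E[\sx_i^3],\qquad
\E\big[2\langle\tau_i,N\rangle\sx_i+4(\tau_iNx_i)\cdot\nabla\big]=3\E[q_i\sx_i].
\]
It follows that
\begin{equation}\label{eq:means}
\sum_i\E\Gamma_{i,2}=\sC_2,\qquad\sum_i\E[\Gamma_{i,3}+\Gamma_{i,2}\sx_i]=3K_N .
\end{equation}

By \eqref{eq:mom}, H\"older's inequality and $\|N\|_1\lesssim1$, we have $\Gamma_{i,m}\in\cW_m$ and $q_i\partial\in\cW_2$. Hence $\Gamma_i(s)\in\cW_2$ and $D_i(s)-\Gamma_i(s)-\sx_i\in\cW_2$. The $i$th summand of $M(r,s)$ thus equals $r(\Gamma_{i,2}-\E\Gamma_{i,2})\sx_i$ plus an element of $\cW_4$, and in particular lies in $\cW_3$. Lemma \ref{lem:sum} and the first identity in \eqref{eq:means} now give \eqref{eq:H}, together with
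\[
\E\bar\Gamma(s)=s^2\sum_i\E\Gamma_{i,3}+O(\delta^2),\qquad\E M(r,s)=r\sum_i\E[\Gamma_{i,2}\sx_i]+O(\delta^2).
\]
Since $\int_0^1s^2\,ds=\int_0^1\int_s^1r\,dr\,ds=1/3$, the second identity in \eqref{eq:means} shows that $K=K_N+O(\delta^2)$. In particular, $\|K_N\|\lesssim\delta$. The expansion follows from Proposition \ref{prop:main} and \eqref{eq:global}.
\end{proof}

\subsection{Expansion for the bootstrap statistic}

\begin{proposition}\label{prop:boot}
Let $\hat K:=\frac12(\sum_i\sx_i^2-\sC_2)+\frac\gamma6\sC_3$. There is an event $\Omega_n$, determined by the data, such that $P(\Omega_n)\ge1-16/n$ and, on $\Omega_n$,
\[
\|\hat K\|\lesssim\delta,\qquad\sup_t\big|P^*(T_n^*\le t)-F(t)-\hat K[t]\big|\lesssim\Delta .
\]
\end{proposition}

\begin{proof}
Put $\omega_i:=\tau^*(w_i)$, $\bar x:=n^{-1}\sum_ix_i$ and $\bar\sx:=\bar x\cdot\nabla$. Conditionally on the data, we apply Proposition \ref{prop:main} with
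\[
\xi_i(s):=sw_i(x_i-\bar x),\qquad\Gamma_i(s):=s\omega_i(\sx_i-\bar\sx)^2 .
\]
Then $W_1^\vee=T_n^*$, and \eqref{eq:S} follows from the Stein identity for $w_i$. That identity also gives $\E\omega_i=1$ and $\E[\omega_iw_i]=\gamma/2$. Therefore
\[
\bar\Gamma(s)=s(Y_2-\sC_2),\qquad M(r,s)=rY_3-rsY_4,\qquad Y_m:=\sum_ia_{i,m}(\sx_i-\bar\sx)^m,
\]
where $a_{i,2}:=\omega_i$, $a_{i,3}:=(\omega_i-1)w_i$ and $a_{i,4}:=(\omega_i-1)\omega_i$. These multipliers are $O(1)$ in both cases of (B), since $a_{i,3}=a_{i,4}=0$ for Gaussian weights.

Write $\|B\|_*:=(\E^*\|B\|^2)^{1/2}$. By the inequalities of Jensen and Markov, $\|B\|_*\le e(\E\|B\|^L)^{1/L}$ with probability at least $1-e^{-L}\ge1-1/n$. Let $(a_i)$ be one of the four sequences $(1)$, $(a_{i,2})$, $(a_{i,3})$, $(a_{i,4})$, and let $1\le k\le4$. Under the joint law of the data and the weights, the operators $a_i\sx_i^k$ are independent and lie in $\cW_k$. Lemma \ref{lem:sum} thus provides an event $\Omega_n$ of probability at least $1-16/n$ on which, for all sixteen choices,
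\begin{equation}\label{eq:event}
\Big\|\sum_ia_i\sx_i^k-\E[a_1]\sC_k\Big\|_*\lesssim\begin{cases}L,&k=1,\\ \delta^{k-1},&k\ge2.\end{cases}
\end{equation}
The same lemma gives $\|\sC_2\|\lesssim L$, $\|\sC_3\|\lesssim\delta$ and $\|\sC_4\|\lesssim\delta^2$.

We now work on $\Omega_n$. By \eqref{eq:event}, $\|\hat K\|\lesssim\delta$, and $\|\sum_ia_i\sx_i^k\|_*\lesssim L$ for $1\le k\le4$. In particular, $\|\bar\sx\|\lesssim L/n$. The binomial theorem then shows that the centering is negligible: for $m=2,3,4$,
\[
\Big\|Y_m-\sum_ia_{i,m}\sx_i^m\Big\|_*\lesssim n\Big(\frac Ln\Big)^m+\sum_{k=1}^{m-1}L\Big(\frac Ln\Big)^{m-k}\lesssim\frac{L^2}n\le\delta^2 .
\]
Combining this with \eqref{eq:event}, we get
\[
\|Y_2-\sC_2\|_*\lesssim\delta,\qquad\|Y_3-\tfrac\gamma2\sC_3\|_*+\|Y_4\|_*\lesssim\delta^2,\qquad\E^*Y_2=\sum_i\sx_i^2+O(\delta^2).
\]
Hence \eqref{eq:H} holds under $P^*$, and
\[
K=\tfrac12(\E^*Y_2-\sC_2)+\tfrac13\E^*Y_3-\tfrac18\E^*Y_4=\hat K+O(\delta^2).
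\]
Proposition \ref{prop:main} and \eqref{eq:global} finish the proof.
\end{proof}

\section{Proofs for Section \ref{sec:main}}\label{sec:proof}

\subsection{Proof of Theorem \ref{thm:main}}

Fix $\alpha\in(\eps,1-\eps)$, and write $p:=1-\alpha$, $t_0:=c_p^G$, $f:=F'(t_0)$ and $Q:=Q_n(t_0)$. Define $U$ and $K_N$ as in Proposition \ref{prop:data} with $N:=\Psi_\alpha/(2f)$. This is permitted because $\|N\|_1\lesssim1$ by Lemma \ref{lem:gauss}(b). From \eqref{eq:dict} and the definitions,
\begin{equation}\label{eq:values}
\hat K[t_0]=fU+\gamma Q,\qquad
K_N[t_0]=Q+\sum_i\frac{\E[\langle x_i^{\otimes2},\Psi_\alpha\rangle\langle x_i\otimes\one,\Psi_\alpha\rangle]}{2f}=Q+\E[R_n(\alpha)].
\end{equation}
The operators $\sC_3$ and $\hat K$ have no term of order zero. So Lemma \ref{lem:gauss}(b) also gives $|Q|/f\lesssim\delta$ and, on $\Omega_n$, $|\hat K[t_0]|/f\lesssim\delta$.

Let $\kappa\ge1$ be a constant to be chosen shortly, and suppose that $\kappa\sqrt\Delta\le\eps/2$. Then $\kappa\delta\le1$, and the quantiles $t_\pm:=c^G_{p\pm\kappa\Delta}$ lie in $I$. Let $B$ be an operator of order at most $3$ with $\|B\|\lesssim\delta$, and let $|y|\lesssim\delta$. Using first Taylor's theorem with \eqref{eq:global}, and then \eqref{eq:local}, we find
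\begin{align}
F(t_\pm+y)+B[t_\pm+y]&=F(t_\pm)+yF'(t_\pm)+B[t_\pm]+O(\delta^2)\notag\\
&=p\pm\kappa\Delta+fy+B[t_0]+O(\delta^2+\delta\kappa\Delta)\notag\\
&=p\pm\kappa\Delta+fy+B[t_0]+O(\Delta).\label{eq:lin}
\end{align}
The implied constants do not depend on $\kappa$.

On $\Omega_n$, take $B=\hat K$ and $y=\hat y:=-\hat K[t_0]/f$ in \eqref{eq:lin}. Proposition \ref{prop:boot} gives
\[
P^*(T_n^*\le t_\pm+\hat y)=p\pm\kappa\Delta+O(\Delta).
\]
Choose $\kappa$ larger than the implied constant. Then choose the constant $c$ of the theorem so small that $\kappa\sqrt\Delta\le\eps/2$. We conclude that $t_-+\hat y<\hat c_p\le t_++\hat y$ on $\Omega_n$. Since $\hat y=-U-\gamma Q/f$ by \eqref{eq:values}, it follows that
\[
P\Big(T_n+U>t_+-\frac{\gamma Q}f\Big)-\frac{16}n\le P(T_n\ge\hat c_p)\le P\Big(T_n+U>t_--\frac{\gamma Q}f\Big)+\frac{16}n .
\]
Finally, take $B=K_N$ and $y=-\gamma Q/f$ in \eqref{eq:lin}. By Proposition \ref{prop:data} and \eqref{eq:values}, both outer probabilities equal
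\[
1-p+\gamma Q-K_N[t_0]+O(\Delta)=\alpha-(1-\gamma)Q-\E[R_n(\alpha)]+O(\Delta).
\]
As $1/n\le\Delta\le8r_n$ and no constant depends on $\alpha$, the theorem is proved. \qed

\subsection{Proof of Corollary \ref{cor:koike}}

In our units, $\varsigma_d/\sigma_*$ is the standard deviation of $Z^\vee$. By Lemma \ref{lem:gauss}(a), the density of $Z^\vee$ is at most a universal constant $C$. Chebyshev's inequality gives
\[
\tfrac34\le P\big(|Z^\vee-\E Z^\vee|\le2\varsigma_d/\sigma_*\big)\le4C\varsigma_d/\sigma_* .
\]
So $\varsigma_d/\sigma_*$ is bounded below by a positive universal constant, and the corollary follows from Theorem \ref{thm:main} after adjusting the constants. \qed

\appendix
\section{Technical tools}

\subsection{Proof of Lemma \ref{lem:gauss}}\label{app:gauss}

Part (a) is known; see \cite{AHT98} and \cite[Lemmas 2.2 and 2.3]{FaKo21}. We derive both parts from the estimate
\begin{equation}\label{eq:layer}
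\|\nabla^rG_{t,v}(y)\|_1\le Cv^{-r/2}\big\{G_{t+\sqrt v,v}(y)-G_{t,v}(y)+2/d\big\},
\end{equation}
where $C$ is universal. A two-sided estimate of this kind for rectangles is proved in \cite[Lemma 3.1]{AL26}, also by means of a generating product. The additive term $2/d$ shortens the argument, and the one-sided layer is what we need for (b).

Let $\ell:=\sqrt{\log d}=\sigma_*\ge1$. For $z\in\R$ and $1\le k\le6$ we have, with universal constants,
\[
|\Phi^{(k)}(z)|\le C_1(1+|z|)^{k-1}\phi(z)\le C_2\ell^k\big\{\Phi(z+1/\ell)-\Phi(z)+d^{-2}\big\}.
\]
Indeed, if $|z|\le3\ell$, then $1+|z|\le4\ell$ and $\phi\ge e^{-4}\phi(z)$ on $[z,z+1/\ell]$. If $|z|>3\ell$, the middle expression is at most a constant times $e^{-z^2/4}\le d^{-2}$. Hence, for $a:=c_1/\ell$ with a small universal $c_1>0$,
\[
\sum_{k=0}^6|\Phi^{(k)}(z)|\frac{a^k}{k!}\le\Phi(z+1/\ell)+d^{-2}.
\]
Now let $z\in\R^d$ and $\Pi(z):=\prod_j\Phi(z_j)$. Multiply the last inequality over the coordinates of $z$, and keep on the left only the terms of degree $0$ and $r$ in $a$. This gives
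\[
\Pi(z)+\frac{a^r}{r!}\|\nabla^r\Pi(z)\|_1\le\prod_{j=1}^d\big\{\Phi(z_j+1/\ell)+d^{-2}\big\}\le\Pi(z+\one/\ell)+\frac2d,
\]
where we used $(1+d^{-2})^d-1\le2/d$. The vector $Z$ is distributed as the sum of independent vectors with laws $N(0,\ell^2I_d)$ and $N(0,\Sigma-\ell^2I_d)$. Calling the second one $Z'$, we have
\[
G_{t,v}(y)=\E\,\Pi\Big(\frac{t\one-y-\sqrt vZ'}{\ell\sqrt v}\Big).
\]
Differentiating under the expectation proves \eqref{eq:layer}, and hence (a).

For (b) we use Pr\'ekopa's theorem \cite{Pr73}: if $g(t,z)$ is log-concave in $(t,z)$, then $\int g(t,z)\,dz$ is log-concave in $t$. Applied to $g(t,z)=1_{A(t)}(z)\phi_\Sigma(z)$, it shows that $\log F$ is concave. Thus, for $t\in I$ and $u\ge0$,
\begin{equation}\label{eq:lc}
F(t+u)-F(t)\le\log F(t+u)-\log F(t)\le\frac{uF'(t)}{F(t)}\le\frac{2u}\eps F'(t).
\end{equation}
Put $\mu:=4\E\|Z\|_\infty/\eps\lesssim\log d$. Markov's inequality gives $F(-\mu)\le\eps/4$ and $F(\mu)\ge1-\eps/4$. So $t>-\mu$ and $F(t+2\mu)-F(t)\ge\eps/4$. By \eqref{eq:lc} with $u=2\mu$, we get $F'(t)\gtrsim1/\log d\ge1/d$. By \eqref{eq:lc} with $u=1$, we get $F(t+1)-F(t)\lesssim F'(t)$. Inserting these two bounds into \eqref{eq:layer} with $v=1$ and $y=0$ proves (b). \qed

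\subsection{Proof of Lemma \ref{lem:sum}}\label{app:sum}

Each entry of $\E B_i$ is $O(\theta^m)$. The first assertion follows because $n\theta^m=L\theta^{m-2}$, which is at most $\delta^{m-2}$ when $m\ge3$.

The second rests on a standard moment inequality for sub-Weibull variables (see \cite{HMO97,KuCh22}), whose proof we include. Let $V_1,\dots,V_n$ be independent and centered, with $\|V_i\|_{L^k}\le k^m$ for $2\le k\le L$. Since $k^k/k!\le e^k$ and $k^k\le e^kL^{k-2}$, we have $\E|V_i|^k/k!\le e^{mk}L^{(m-1)(k-2)}$. Expand $\E(\sum_iV_i)^L$ by the multinomial theorem. Only terms in which every index that occurs has multiplicity at least two survive. If $l$ distinct indices occur, there are $\binom nl$ choices for them and at most $2^L$ choices for their multiplicities. Also, $\binom nlL!\le n^lL^{L-l}$. Therefore
\begin{align*}
\E\Big(\sum_iV_i\Big)^L&\le(2e^m)^L\sum_{l=1}^{L/2}n^lL^{L-l}L^{(m-1)(L-2l)}\\
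&=(2e^m)^L\sum_{l=1}^{L/2}(nL)^lL^{m(L-2l)}\le(2e^m)^L\big(\sqrt{nL}+L^m\big)^L .
\end{align*}
Apply this to each entry of $\sum_i(B_i-\E B_i)$, divided by a suitable constant times $\theta^m$. There are at most $5d^4$ entries, and $(5d^4)^{1/L}\lesssim1$. Hence
\[
\Big(\E\Big\|\sum_i(B_i-\E B_i)\Big\|^L\Big)^{1/L}\lesssim\theta^m\big(\sqrt{nL}+L^m\big)=L\theta^{m-1}+\delta^m .
\]
The right-hand side is at most $2L$ if $m=1$, and at most $2\delta^{m-1}$ if $m\ge2$. \qed

\end{document}
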